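# A Separation Theorem for Blind Over-the-Air Computation of Arbitrary Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over-the-air computation (AirComp) lets a fusion center evaluate a function of $s$ sensor readings without decoding them. For symmetric functions it can save a factor of nearly $s$ in latency, provided the sensors know their channels. We ask for which functions such a saving survives when the sensors are blind, and we answer the question for all bounded functions of independent finite-alphabet sources. Every blind scheme can be replaced by a *separated* one, in which each sensor compresses its own data and the center decodes all the descriptions. Over quasi-static Rayleigh fading, the replacement loses only a polylogarithmic factor in rate and in mean squared error. Over any linear channel with unknown phases and a fixed, arbitrarily small gain uncertainty, it loses at most a further factor $s^{o(1)}$. The blind scheme may use nonlinear codes of any block length, common randomness and perfect channel knowledge at the receiver. For flat channels, this determines the optimal latency of every function, up to such factors, by a single-letter formula. The first stage of the proof builds short local descriptions from the blind encoders by extrapolating in the channel gain. The second stage removes their dependence on the data of other sensors.

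## I. Introduction

Data fusion in a large sensor network usually calls for a function of the readings, such as a mean, a vote or a maximum. Collecting the readings one at a time gives a latency proportional to the number $s$ of nodes. Over-the-air computation avoids this by letting the multiple-access channel do part of the computation.

One line of work studies this gain through information theory. Nazer and Gastpar showed that structured codes can far outperform separate source and channel coding when only a function is wanted, even for independent sources [1], [2]. Jeon, Wang and Gastpar approximated the computation capacity under Rayleigh fading with global channel state information (CSI) [3]. Another line uses analog transmission to compute nomographic functions [4]. These gains require the nodes to align their signals, or a channel that is already matched to the function.

Since CSI at the nodes is expensive, many *blind* schemes have been proposed. Dong, Shi and Ding [5] treat blind AirComp as blind demixing and solve it by randomly initialized Wirtinger flow. Their method recovers every data vector and uses a number of samples quadratic in $s$. Convex demixing makes this number linear in $s$ [6], which is still the scaling of orthogonal access. Other designs rely on received energy [7], [8], large antenna arrays [9] or slot occupancy [10]. This leaves a basic question: is there any function for which superposition gives blind nodes a substantial advantage over separate transmission?

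Existing converses address other settings. Niesen and Whiting [11] bound the degrees of freedom of the lattice implementation of compute-and-forward. Davoodi and Jafar [12] prove a high-SNR collapse for broadcast channels with finite-precision CSI. The separation theorems for phase-incoherent channels in [13] concern recovery of the sources themselves. Closest in spirit is the work of Karamchandani, Niesen and Diggavi [14], who show that separation is optimal for most pairs of a target function and a two-user deterministic channel. We know of no earlier result that covers every function and every code on a fading channel with many nodes.

Our main contribution is such a result. For independent sources, blind AirComp is nearly equivalent to separate compression, whatever the function. The proof has two stages.

- **Stage I:** each node hides its codeword among simulated signals of other nodes. The resulting descriptions are short, yet together they determine the function.
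- **Stage II:** these descriptions still depend on the data of other nodes. A matrix concentration argument removes the dependence.

*Notations.* We write $[n]=\{1,\dots,n\}$. Information is measured in bits and $\log=\log_2$. We set $\mathrm{mmse}(X\mid Y)=\mathbb E\|X-\mathbb E[X\mid Y]\|^2$. The symbol $\preceq$ denotes the positive semidefinite order, and $(j)_t=j(j-1)\cdots(j-t+1)$.

## II. Problem Formulation

### A. Blind Over-the-Air Computation

Node $i\in[s]$ holds $\mathbf x_i=(x_{i1},\dots,x_{iN})$, whose entries are i.i.d. with law $p_i$ on a finite alphabet $\mathcal X$. Different nodes are independent. Let $f$ be any function from $\mathcal X^s$ to the unit ball of a Euclidean space. The fusion center wants

$$\boldsymbol\theta=(\theta_1,\dots,\theta_N),\qquad \theta_\ell=f(x_{1\ell},\dots,x_{s\ell}).$$

Discrete outputs are included by mapping them to orthonormal vectors.

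Node $i$ transmits $\mathbf c_i=\mathbf c_i(\mathbf x_i,U)\in\mathbb C^m$. The encoders are arbitrary measurable maps, and $U$ is randomness known to everyone. Private randomness can be included in $U$. A center with $M$ antennas receives

$$\mathbf y=\sum_{i=1}^s\mathbf H_i\mathbf c_i+\mathbf e,\qquad \mathbf e\sim\mathcal{CN}(0,\mathbf I_{mM}). \tag{1}$$

The channel matrices, the data vectors, $U$ and $\mathbf e$ are mutually independent. The estimate $\hat{\boldsymbol\theta}$ may be any function of $(\mathbf y,\mathbf H_1,\dots,\mathbf H_s,U)$, so only the nodes are blind. A scheme has power $P>0$ and distortion $D$ if

$$\mathbb E\|\mathbf H_i\mathbf c_i\|^2\le mMP\quad(i\in[s]),\qquad \mathbb E\|\hat{\boldsymbol\theta}-\boldsymbol\theta\|^2\le DN. \tag{2}$$

We measure its use of the channel by

$$B=mM\log(1+sP).$$

We consider two channel models. In both, the matrices $\mathbf G$ are arbitrary. They may be random, provided they are independent across nodes and independent of the coefficients $g$.

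- **Model R (Rayleigh fading).** Here $\mathbf H_i=\sum_{a=1}^K g_{ia}\mathbf G_{ia}$ with i.i.d. $g_{ia}\sim\mathcal{CN}(0,1)$. This covers quasi-static fading with $K$ coefficients per node.
- **Model U (uncertain gain).** Here $\mathbf H_i=g_i\mathbf G_i$, and (2) must hold for every fixed $g\in\mathbb C^s$ with $1/\kappa\le|g_i|\le1$. The constant $\kappa>1$ may be arbitrarily close to one.

Model U allows any multipath profile, time variation and number of antennas. The multipath channel of [5] corresponds to a diagonal $\mathbf G_i$ containing the frequency response of node $i$. We call a channel *flat* if $M=1$ and $\mathbf H_i=g_i\mathbf I_m$.

### B. Separation-Based Computation

Let $x_i\sim p_i$ be independent. *Local descriptions* are random variables $v_1,\dots,v_s$ such that the pairs $(x_i,v_i)$ are independent. Thus $v_i$ is the output of a fixed channel whose only input is $x_i$. Define

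$$R_f(D)=\inf\Big\{\sum_{i=1}^s I(x_i;v_i):\ \mathrm{mmse}\big(f(x)\mid v_1,\dots,v_s\big)\le D\Big\}. \tag{3}$$

This is a total rate at which the nodes can compress their data separately, if the center is to decode every description and then estimate $f$. It does not involve the channel.

## III. Main Approach

We first construct descriptions from a given blind scheme and then state the guarantees.

### A. Descriptions Built from the Blind Encoders

The construction uses integers $q,Q\ge1$ and auxiliary random matrices $\mathbf H_k^\circ$, specified later. Put $n=qQ$ and $r=\lfloor s/(4n)\rfloor$. We assume $r\ge1$ here and treat $r=0$ in Section IV-D.

Order the nodes uniformly at random and label them by position. Let $A$ be the first $2rn$ nodes. Split $A$ into *groups* $S_1,\dots,S_n$ of size $2r$. Independently, split $[n]$ uniformly at random into *bundles* $T_1,\dots,T_Q$ of size $q$. Let $\Omega$ consist of $U$, the order and the bundles.

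Divide the channel noise among the groups by setting

$$\boldsymbol\sigma_a=\sum_{i\in S_a}\mathbf H_i\mathbf c_i+\mathbf e_a,\qquad \xi_a=\big(\boldsymbol\sigma_a,(\mathbf H_i)_{i\in S_a}\big),$$

with independent $\mathbf e_a\sim\mathcal{CN}(0,\mathbf I/n)$. Then $\mathbf y=\sum_a\boldsymbol\sigma_a+\sum_{k\notin A}\mathbf H_k\mathbf c_k$.

Let $\xi'_a=(\boldsymbol\sigma'_a,(\mathbf H'_i)_{i\in S_a})$ be a second observation of the *same codewords*, through independent channels and noise. Write $\xi'=(\xi'_1,\dots,\xi'_n)$.

For $k\notin A$ and $b\in[Q]$, draw $\mathbf H_k^\circ$. For each $a\in T_b$, draw $\tilde\xi_a=(\tilde{\boldsymbol\sigma}_a,\tilde{\mathbf H}_{S_a})$ from the conditional law of $\xi_a$ given $(\xi'_a,\Omega)$. These draws are independent and are made afresh for each $(k,b)$. The description of node $k$ is

$$u_k^b=\Big(\mathbf H_k^\circ,\ \big(\tilde{\boldsymbol\sigma}_a+q^{-1}\mathbf H_k^\circ\mathbf c_k,\ \tilde{\mathbf H}_{S_a}\big)_{a\in T_b}\Big). \tag{4}$$

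Adding $j$ of the signals in (4) gives the signal of $j$ groups together with node $k$ at gain $j/q$. A blind decoder must give nearly the same answer at all admissible gains. Extrapolating its answers to $j=0$ therefore cancels the randomness of the groups but keeps the contribution of node $k$.

### B. Theoretical Analysis

The following definition isolates the property of the channel that the proof uses.

**Definition 1 (Blindness).** The channel is *$(q,d,\Gamma,\Lambda)$-blind* if the following hold.

1. For each $i$ and each $|\zeta|=1$, the matrix $\zeta\mathbf H_i$ has the law of $\mathbf H_i$.
2. There are real weights $\nu_1,\dots,\nu_q$ with $\sum_j|\nu_j|\le\Gamma$ and $\sum_j\nu_j\pi(j)=\pi(0)$ for every polynomial $\pi$ of degree at most $d$.
3. There are random matrices $\mathbf H_i^\circ$ such that $\mathrm{law}\big((j/q)\mathbf H_i^\circ\big)\le\Lambda\cdot\mathrm{law}(\mathbf H_i)$ whenever $j=q$ or $\nu_j\ne0$.

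Necessarily $\Gamma,\Lambda\ge1$. Lemma 1 below verifies the definition for both models.

**Theorem 1.** Let $s\ge2$, $0<D\le1$ and $\Delta=\ln(2s|\mathcal X|/D)$. Put

$$\lambda=(C_0\Delta)^{4K+6}\ \text{ in Model R},\qquad \lambda=e^{C_\kappa\sqrt{\ln s}}\Delta^4\ \text{ in Model U},$$

where $C_0$ is an absolute constant and $C_\kappa$ depends only on $\kappa$. The following hold for every $f$ and all $p_1,\dots,p_s$.

1. If a blind scheme of any block length $N$ satisfies (2), there are local descriptions with
$$\sum_{i=1}^sI(x_i;v_i)\le\frac{\lambda B}{N},\qquad \mathrm{mmse}\big(f(x)\mid v_1,\dots,v_s\big)\le\lambda D. \tag{5}$$

2. For a flat channel, let $\mu_f(D)$ be the infimum of $m/N$ over all blind schemes satisfying (2). Then
$$\frac{R_f(\lambda D)}{\lambda\log(1+sP)}\le\mu_f(D)\le\frac{R_f(D/3)}{\log(1+\gamma P)}, \tag{6}$$
where $\gamma=D/(2s)$ in Model R and $\gamma=\kappa^{-2}$ in Model U. The upper bound is attained by separate compression and time division.

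When $P\ge1/\gamma$, the two sides of (6) agree up to a factor $3\lambda$ in distortion and $\lambda\log(1+sP)$ in latency. No symmetry, linearity or smoothness of $f$ is assumed. The loss $\lambda$ does not depend on $N$, so long codes do not evade the theorem.

For binary readings, the separated scheme can simply poll a fixed set of nodes.

**Corollary 1.** Let the readings be uniform on $\{\pm1\}$, and let a blind scheme satisfy (2). There is a set $J\subseteq[s]$ with

$$|J|\le3\lambda B/N,\qquad \mathrm{mmse}\big(f(x)\mid x_J\big)\le2\lambda D.$$

If $f$ is symmetric, then

$$D\ge\frac{\mathrm{Var}f}{2\lambda}\Big(1-\frac{3\lambda B}{sN}\Big). \tag{7}$$

Thus every symmetric function of uniform bits needs $B\ge sN/(6\lambda)$ to reach $D\le\mathrm{Var}f/(4\lambda)$. Nodes that know $g_i$ in the flat Model U do far better. They invert their channels, the center rounds the received sum, and every such function is computed with $m=N$ and $D\le4e^{-P/\kappa^2}$. In particular, the growth with $s$ of the sample sizes in [5], [6] is not an artifact of demixing.

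Some functions remain cheap for blind nodes, and Theorem 1 shows that they are also cheap under separation. Consider the maximum of $s$ identically distributed readings in $[0,1]$, with $s\ge2\ln(1/D)$. Let $t$ be the largest value with $\mathbb P(x_i\ge t)\ge\ln(1/D)/s$, and take $v_i=\max(x_i,t)$. These descriptions determine the maximum with probability at least $1-D$, and their total entropy is $O(\Delta^2)$.

## IV. Information and Error Analysis

The proof of Theorem 1 proceeds as follows.

1. **Stage I.**
   - *Information.* The descriptions (4) carry little information in total (Lemma 2).
   - *Accuracy.* Together with $\xi'$, they determine $\boldsymbol\theta$ (Lemma 3).
2. **Stage II.** After passing to a single coordinate, $\xi'$ is replaced by a copy independent of the data (Lemmas 4 and 5).

We first fix the parameters.

**Lemma 1.** Model R is $(q,d,\Gamma,\Lambda)$-blind with

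$$d+1=\lceil\log s\rceil,\qquad q=(d+1)^2,\qquad\Gamma=2(d+1),\qquad\Lambda=q^{2K}.$$

In Model U, put $w=\lceil\kappa/(\kappa-1)\rceil$. There is a law for independent admissible gains $g_i$ under which the channel is $(q,d,\Gamma,\Lambda)$-blind with

$$d=\lceil\sqrt{\ln s}\,\rceil,\qquad q=wd,\qquad\Gamma=(2ew)^d,\qquad\Lambda=d+1.$$

*Proof.* See Appendix B. ∎

In Model U, (2) remains valid when the gains are drawn from this law. From now on we use only Definition 1, with

$$Q=\big\lceil\max\{s^{1/(d+1)},\,16\Delta\}\big\rceil. \tag{8}$$

Throughout Sections IV-A to IV-D, independence statements and conditional expectations are conditioned on $\Omega$. Mutual informations and mean squared errors are conditioned on $\Omega$ and then averaged over it. The standard facts (P1)–(P4) are stated in Appendix A.

### A. Stage I: Information in the Descriptions

**Lemma 2.** For each $b\in[Q]$,

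$$\sum_{k\notin A}I(\mathbf x_k;u_k^b\mid\xi')\le16q^2Q\Lambda B.$$

*Proof.* Fix $k\notin A$. All channel matrices are independent of $\mathbf x_k$, and we condition on them throughout.

Given $\mathbf x_k$ and $\xi'$, the $q$ signals in (4) are independent. The pair $(\tilde\xi_a,\xi'_a)$ has the law of $(\xi_a,\xi'_a)$. It is independent of $\mathbf x_k$ and of the pairs of the other groups. Hence (P1) gives

$$I(\mathbf x_k;u_k^b\mid\xi')\le\sum_{a\in T_b}I\big(\mathbf x_k;\ \boldsymbol\sigma_a+q^{-1}\mathbf H_k^\circ\mathbf c_k,\ \boldsymbol\sigma'_a\big). \tag{9}$$

Node $k$ plays a special role in the pair on the right. We write this pair as a sum of two observations in which node $k$ looks like any other node.

Split $S_a$ by position into halves $S_a^\pm$ of size $r$. Choose $|\zeta|=1$ with $\zeta+\zeta^{-1}=1/q$, and let $\mathbf H'_k$ be an independent copy of $\mathbf H_k$. Define

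$$\mathbf t^\pm=\Big(\sum_{i\in S_a^\pm}\mathbf H_i\mathbf c_i+\zeta^{\pm1}\mathbf H_k^\circ\mathbf c_k+\mathbf e^\pm,\ \ \sum_{i\in S_a^\pm}\mathbf H'_i\mathbf c_i\pm\mathbf H'_k\mathbf c_k+\mathbf e'^{\pm}\Big),$$

where the four noise vectors are independent with covariance $\mathbf I/(2n)$. The sum $\mathbf t^++\mathbf t^-$ is the pair in (9). Since $\mathbf t^+$ and $\mathbf t^-$ are independent given $\mathbf x_k$, each term of (9) is at most

$$I(\mathbf x_k;\mathbf t^+)+I(\mathbf x_k;\mathbf t^-).$$

Each of these is the average of a nonnegative function of the channel matrices. By Definition 1, $\pm\mathbf H'_k$ has the law of $\mathbf H_k$, and the law of $\zeta^{\pm1}\mathbf H_k^\circ$ is at most $\Lambda$ times that law. Therefore

$$I(\mathbf x_k;\mathbf t^\pm)\le\Lambda\,I(\mathbf x_k;\mathbf y_S,\mathbf y'_S),\qquad S=S_a^\pm\cup\{k\},$$

where $\mathbf y_S,\mathbf y'_S$ are observations of the nodes in $S$ through independent channels, with noise covariance $\mathbf I/(2n)$.

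Fix any set $S$ of $r+1$ nodes. Phase invariance removes the cross terms in the received power, so that power is at most $(r+1)P$ per dimension. By (P1),

$$\sum_{i\in S}I(\mathbf x_i;\mathbf y_S,\mathbf y'_S)\le2mM\log\big(1+2n(r+1)P\big)\le2B,$$

because $2n(r+1)\le4nr\le s$. Under the random order, the node in position $k$ is a uniformly random member of the set of nodes occupying $S_a^\pm\cup\{k\}$. Hence $I(\mathbf x_k;\mathbf t^\pm)\le2\Lambda B/(r+1)$.

Summing over both signs, over $a\in T_b$ and over $k$ gives at most $4qs\Lambda B/(r+1)$. The claim follows from $r+1\ge s/(4qQ)$. ∎

### B. Stage I: Accuracy of the Descriptions

**Lemma 3.** For each $b\in[Q]$, with $u^b=(u_k^b)_{k\notin A}$,

$$\mathrm{mmse}(\boldsymbol\theta\mid\xi',u^b)\le28\Gamma^2\Lambda DN.$$

*Proof.* **Step 1: smoothing the decoder.** Put

$$\mathbf F=\mathbb E[\hat{\boldsymbol\theta}\mid\xi',\mathbf x_{A^c}].$$

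Let $\hat{\boldsymbol\theta}'$ be the output of the decoder on $\sum_a\boldsymbol\sigma'_a+\sum_{k\notin A}\mathbf H'_k\mathbf c_k$, where the channels $\mathbf H'_k$ for $k\notin A$ are fresh. It is a function of $\xi'$, $\mathbf x_{A^c}$ and independent randomness. Given all the data, $\hat{\boldsymbol\theta}$ and $\hat{\boldsymbol\theta}'$ are i.i.d. Hence

$$V:=\mathbb E\|\hat{\boldsymbol\theta}-\mathbf F\|^2\le\mathbb E\|\hat{\boldsymbol\theta}-\hat{\boldsymbol\theta}'\|^2=2\,\mathrm{mmse}(\hat{\boldsymbol\theta}\mid\mathbf x_{[s]})\le2DN.$$

The triangle inequality then gives

$$\mathbb E\|\boldsymbol\theta-\mathbf F\|^2\le6DN. \tag{10}$$

Given $(\xi',\mathbf x_{A^c})$, the variables $\xi_a$ for $a\in[n]$ and $\mathbf H_k$ for $k\notin A$ are independent. Apply the Hoeffding decomposition (P2) in these variables:

$$\hat{\boldsymbol\theta}=\mathbf F+\sum_{\emptyset\ne J\subseteq[n]\sqcup A^c}\mathbf F_J,\qquad\sum_{J\ne\emptyset}\mathbb E\|\mathbf F_J\|^2=V.$$

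For $k\notin A$, let $V_k=\sum_{J\subseteq[n]}\mathbb E\|\mathbf F_{J\sqcup\{k\}}\|^2$. Different $k$ involve different components, so

$$\sum_{k\notin A}V_k\le V. \tag{11}$$

**Step 2: extrapolation.** Fix $k\notin A$. Let $z\subseteq T_b$ have size $j$ with $\nu_j\ne0$. Let $\boldsymbol\Phi_z$ be the function

$$\mathbb E\big[\hat{\boldsymbol\theta}\mid\xi',\mathbf x_{A^c},(\xi_a)_{a\in z},\mathbf H_k\big]$$

evaluated at $\xi_a=\tilde\xi_a$ and $\mathbf H_k=(j/q)\mathbf H_k^\circ$. This evaluation is well defined by part 3 of Definition 1.

The conditional expectation integrates the decoder over the other groups and the other channels. It therefore depends on $\mathbf x_k$ and the $\tilde{\boldsymbol\sigma}_a$ only through

$$\sum_{a\in z}\tilde{\boldsymbol\sigma}_a+\frac jq\mathbf H_k^\circ\mathbf c_k=\sum_{a\in z}\big(\tilde{\boldsymbol\sigma}_a+q^{-1}\mathbf H_k^\circ\mathbf c_k\big).$$

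Consequently $\boldsymbol\Phi_z$ is a function of $(\xi',\mathbf x_{A^c\setminus\{k\}},u_k^b)$. So is

$$\hat{\mathbf F}_k=\sum_{j:\,\nu_j\ne0}\nu_j\binom qj^{-1}\sum_{z\subseteq T_b,\ |z|=j}\boldsymbol\Phi_z.$$

With all components evaluated at the same arguments as $\boldsymbol\Phi_z$,

$$\boldsymbol\Phi_z=\mathbf F+\sum_{\emptyset\ne J\subseteq z}\mathbf F_J+\sum_{J\subseteq z}\mathbf F_{J\sqcup\{k\}}. \tag{12}$$

We bound the contribution of each of the three terms to $\hat{\mathbf F}_k$.

The first contributes $\mathbf F$, since $\sum_j\nu_j=1$.

The second contributes $\sum_{\emptyset\ne J\subseteq T_b}\eta_{|J|}\mathbf F_J$, where

$$\eta_t=\sum_j\nu_j\frac{(j)_t}{(q)_t}.$$

For $t\ge1$, the polynomial $(j)_t$ has degree $t$ and vanishes at $j=0$. Thus $\eta_t=0$ for $1\le t\le d$, and always $|\eta_t|\le\Gamma$. Given $(\xi',\mathbf x_{A^c})$, the variables $\tilde\xi_a$ have the same joint law as the $\xi_a$, so the components remain orthogonal. The bundle $T_b$ is independent of the decomposition, and $\mathbb P(J\subseteq T_b)\le Q^{-|J|}$. By (8), this contribution has second moment at most $\Gamma^2Q^{-(d+1)}V\le\Gamma^2V/s$.

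The third term of (12) has second moment at most $V_k$ under the true law of $\mathbf H_k$. Under the law of $(j/q)\mathbf H_k^\circ$, its second moment is at most $\Lambda V_k$. By the triangle inequality, its contribution has second moment at most $\Gamma^2\Lambda V_k$.

Combining these bounds with (11),

$$\sum_{k\notin A}\mathbb E\|\hat{\mathbf F}_k-\mathbf F\|^2\le2\Gamma^2(1+\Lambda)V\le8\Gamma^2\Lambda DN. \tag{13}$$

**Step 3: all nodes at once.** Given $(\xi',u^b)$, the vectors $\mathbf x_k$, $k\notin A$, are independent. The Efron–Stein inequality (P2) and (13) yield

$$\mathrm{mmse}(\mathbf F\mid\xi',u^b)\le\sum_{k\notin A}\mathrm{mmse}\big(\mathbf F\mid\xi',u^b,\mathbf x_{A^c\setminus\{k\}}\big)\le8\Gamma^2\Lambda DN.$$

Now use (10), the triangle inequality and $(\sqrt6+\sqrt8)^2<28$. ∎

### C. Stage II: Removing the Side Information

The channel from $\mathbf x_k$ to $u_k^b$ depends on $\xi'$, and hence on the data of other nodes. However, it depends only on the groups in bundle $T_b$, and different bundles are independent. The next two lemmas exploit this.

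**Lemma 4.** Let $\mathsf L_1,\dots,\mathsf L_Q$ be independent random operators on a real Hilbert space of dimension $h$, with $0\preceq\mathsf L_b\preceq\mathsf I$. Let $(\bar{\mathsf L}_b)_b$ have the same joint law. Let $\bar{\mathsf L}$ be a random operator with $0\preceq\bar{\mathsf L}\preceq\bar{\mathsf L}_b$ for all $b$. Then, with probability at least $1-2he^{-Q/16}$,

$$\bar{\mathsf L}\preceq\frac{16}Q\sum_b\mathsf L_b.$$

**Lemma 5.** For finitely many $k$, let $\bar{\mathsf E}_k,\mathsf E_k^1,\dots,\mathsf E_k^Q$ be positive semidefinite contractions on a finite-dimensional Hilbert space. Suppose that $\mathsf I-\bar{\mathsf E}_k\preceq\frac{16}Q\sum_b(\mathsf I-\mathsf E_k^b)$ for every $k$. Then

$$\mathsf I-\bigotimes_k\bar{\mathsf E}_k\preceq32Q^3\sum_b\Big(\mathsf I-\bigotimes_k\mathsf E_k^b\Big).$$

*Proofs.* See Appendix C. ∎

We first pass to one coordinate, so that the dimension in Lemma 4 does not depend on $N$. Draw $\ell$ uniformly from $[N]$ and add it to $\Omega$. Given $\xi'$, regard $u_k^b$ as the output of a channel with input $x_{k\ell}$. The other entries of $\mathbf x_k$ become internal randomness of this channel. Let $\mathsf E_k^b$ be its operator, as defined in (P4).

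By Lemma 2 and (P1),

$$\sum_{k\notin A}I(x_{k\ell};u_k^b\mid\xi')\le16q^2Q\Lambda B/N. \tag{14}$$

Let $f_A$ be the function obtained from $f$ by fixing the arguments in $A$ to $(x_{i\ell})_{i\in A}$. Given $\xi'$, the pairs $(x_{k\ell},u_k^b)$ are independent of one another and of $\mathbf x_A$. Hence (P4) and Lemma 3 give

$$\mathbb E\Big\langle f_A,\Big(\mathsf I-\bigotimes_{k\notin A}\mathsf E_k^b\Big)f_A\Big\rangle=\mathrm{mmse}\big(\theta_\ell\mid\xi',u^b,(x_{i\ell})_{i\in A}\big)\le28\Gamma^2\Lambda D. \tag{15}$$

Now let $\xi''$ be a copy of $\xi'$ that is independent of $\xi'$ and of the data. For $k\notin A$, form the same $Q$ channels using $\xi''$. Feed $x_{k\ell}$ independently to each of them, and let $v_k$ be the list of outputs. For each fixed value of $(\Omega,\xi'')$, these are local descriptions. By (14) and (P1),

$$\sum_{k\notin A}I(x_{k\ell};v_k\mid\xi'')\le16q^2Q^2\Lambda B/N. \tag{16}$$

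Let $\bar{\mathsf E}_k$ be the operator of $v_k$. The operators $\mathsf L_b=\mathsf I-\mathsf E_k^b$ are independent, because they depend on disjoint bundles. Let $\bar{\mathsf L}_b$ be their counterparts built from $\xi''$. Since $v_k$ contains the output of each channel, $\mathsf I-\bar{\mathsf E}_k\preceq\bar{\mathsf L}_b$ for every $b$.

Apply Lemma 4 and take a union bound over $k$. By (8), the hypothesis of Lemma 5 fails with probability at most $2s|\mathcal X|e^{-Q/16}\le D$. On that event we bound the quadratic form by $\|f_A\|^2\le1$. On its complement we use Lemma 5 and (15). This gives

$$\begin{aligned}\mathrm{mmse}\big(\theta_\ell\mid\xi'',v_{A^c},(x_{i\ell})_{i\in A}\big)&=\mathbb E\Big\langle f_A,\Big(\mathsf I-\bigotimes_{k\notin A}\bar{\mathsf E}_k\Big)f_A\Big\rangle\\&\le32Q^4\cdot28\Gamma^2\Lambda D+D\le900Q^4\Gamma^2\Lambda D.\end{aligned} \tag{17}$$

### D. Proof of Claim (5)

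It remains to describe the nodes in $A$. Repeat the construction with the order reversed, so that $A$ is replaced by the set $A'$ of the last $2rn$ nodes. Since $4rn\le s$, the sets $A$ and $A'$ are disjoint. Use the descriptions of the first construction outside $A$, and those of the second inside $A$.

Fix all the auxiliary randomness of both constructions. Let $\mathsf E_A$ and $\mathsf E_{A^c}$ be the operators of the two families. The scalar inequality $1-ab\le(1-a)+(1-b)$ on $[0,1]^2$ gives

$$\mathsf I-\mathsf E_A\otimes\mathsf E_{A^c}\preceq(\mathsf I-\mathsf I\otimes\mathsf E_{A^c})+(\mathsf I-\mathsf E_A\otimes\mathsf I).$$

By (P4), this means

$$\mathrm{mmse}(f\mid v)\le\mathrm{mmse}(f\mid x_A,v_{A^c})+\mathrm{mmse}(f\mid v_A,x_{A^c}).$$

On average, the first term is bounded by (17). The second is bounded by (17) for $A'$, because $A'\subseteq A^c$ and the descriptions outside $A$ can be simulated from $x_{A^c}$.

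Thus the expected total information is at most $32q^2Q^2\Lambda B/N$, and the expected error is at most $1800Q^4\Gamma^2\Lambda D$. Divide each quantity by its bound and add. The sum has expectation at most $2$, so some value of the auxiliary randomness gives

$$\sum_iI(x_i;v_i)\le64q^2Q^2\Lambda\frac BN,\qquad\mathrm{mmse}(f\mid v)\le3600Q^4\Gamma^2\Lambda D. \tag{18}$$

If $r=0$, then $s<4qQ$. In this case take $v_i=(\mathbf H_i\mathbf c_i+\mathbf e_i,\mathbf H_i)$, with independent noises of covariance $\mathbf I/s$. Each $v_i$ carries at most $B$ bits about $\mathbf x_i$, and together they reproduce the input of the decoder. For a random coordinate $\ell$, the expected total information is at most $4qQB/N$ and the expected error is at most $D$. The same averaging gives (18).

Substituting Lemma 1 and (8) into (18) proves (5). ∎

### E. Proof of Claim (6) and Corollary 1

The lower bound in (6) follows from (5) and (3).

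For the upper bound, choose descriptions that are nearly optimal for $R_f(D/3)$. Replace each $v_i$ by a fine quantization of the posterior law of $x_i$. This makes $v_i$ finite-valued, does not increase its information, and increases the error arbitrarily little.

By the covering lemma of rate-distortion theory [15, Ch. 3], node $i$ can use $N(I(x_i;v_i)+o(1))$ bits to select a codeword jointly typical with $\mathbf x_i$. With independent i.i.d. random codebooks, each pair $(x_{i\ell},v_{i\ell})$ converges in law to $(x_i,v_i)$, uniformly in $\ell$, and different nodes are independent. Applying $\mathbb E[f\mid v]$ to each coordinate gives distortion at most $D/3+o(1)$.

The nodes send their bits in turn with power $P$. Any rate below $\log(1+\gamma P)$ is reliable when all $|g_i|^2\ge\gamma$. This condition always holds in Model U. In Model R it fails with probability at most $s\gamma=D/2$, and the center then outputs zero. The distortion is at most $5D/6+o(1)$, which proves (6).

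For Corollary 1, take the descriptions in (5) and put $\rho_i=\mathbb E(\mathbb E[x_i\mid v_i])^2$. Pinsker's inequality gives $\rho_i\le(2\ln2)I(x_i;v_i)$. Hence $J=\{i:\rho_i>1/2\}$ has at most $3\lambda B/N$ elements.

The operator of $v_i$ has eigenfunctions $1$ and $x_i$, with eigenvalues $1$ and $\rho_i$. In terms of the Fourier–Walsh coefficients of $f$,

$$\lambda D\ge\sum_S\|\hat f(S)\|^2\Big(1-\prod_{i\in S}\rho_i\Big)\ge\frac12\sum_{S\not\subseteq J}\|\hat f(S)\|^2=\frac12\,\mathrm{mmse}(f\mid x_J).$$

If $f$ is symmetric, $\hat f(S)$ depends only on $|S|$. For each $t\ge1$, at most a fraction $|J|/s$ of the $t$-element sets lie in $J$. Hence $\mathrm{mmse}(f\mid x_J)\ge(1-|J|/s)\mathrm{Var}f$, which gives (7). ∎

## V. Conclusion

For independent sensors that do not know the phases and gains of their channels, separate compression nearly matches every over-the-air scheme, for every function. The cost of blind computation is therefore governed by the source coding quantity $R_f$, even when the receiver knows the channels perfectly.

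The result has three limits. The distortion is multiplied by $\lambda$, so the theorem says nothing about coarse estimates with $D\ge\mathrm{Var}f/\lambda$. The proof needs gain uncertainty that persists over the block, so it does not cover pure phase fading or i.i.d. fast fading with exactly known path loss. It also does not cover correlated sources or feedback to the nodes.

## Appendix A: Preliminaries

**(P1) Information inequalities** [15]. If the $X_i$ are independent, then $\sum_iI(X_i;Y)\le I((X_i)_i;Y)$. If the $Y_a$ are independent given $X$, then $I(X;(Y_a)_a)\le\sum_aI(X;Y_a)$. A signal in $\mathbb C^t$ of mean energy at most $tP'$, observed in independent $\mathcal{CN}(0,\sigma^2\mathbf I)$ noise, conveys at most $t\log(1+P'/\sigma^2)$ bits. These statements also hold conditionally, the last by Jensen's inequality.

**(P2) Hoeffding decomposition and Efron–Stein inequality** [16]. A square-integrable vector function of independent variables $Z_1,\dots,Z_t$ has an orthogonal decomposition $G=\sum_{J\subseteq[t]}G_J(Z_J)$ with $\mathbb E[G\mid Z_S]=\sum_{J\subseteq S}G_J$. Moreover,

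$$\mathrm{Var}\,G\le\sum_i\mathrm{mmse}(G\mid Z_{[t]\setminus\{i\}}).$$

**(P3) Matrix Chernoff bound** [17, Theorem 1.1]. Let $\mathsf X_b$ be independent $h\times h$ matrices with $0\preceq\mathsf X_b\preceq\mathsf I$ and $\sum_b\mathbb E\mathsf X_b=\mu\mathsf I$. Then $\sum_b\mathsf X_b\succeq\mu\mathsf I/2$ with probability at least $1-he^{-\mu/8}$.

**(P4) The operator of a description.** For a pair $(x,v)$ with $x\sim p$, let $\mathsf T\phi=\mathbb E[\phi(x)\mid v]$ and $\mathsf E_v=\mathsf T^*\mathsf T$. This is a positive semidefinite contraction on $L^2(p)$, and

$$\mathrm{mmse}(\phi(x)\mid v)=\langle\phi,(\mathsf I-\mathsf E_v)\phi\rangle.$$

Operators act componentwise on vector functions. Adding information to $v$ increases $\mathsf E_v$. For independent pairs, the operator of the joint description is the tensor product of the individual operators.

## Appendix B: Proof of Lemma 1

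In both models the weights are Lagrange interpolation weights at $0$. The use of square nodes follows the idea behind Špalek's dual polynomial for OR [18].

*Model R.* Put $t=d+1$ and use the nodes $1^2,\dots,t^2$. Then

$$|\nu_{a^2}|=\prod_{b\in[t]\setminus\{a\}}\frac{b^2}{|b^2-a^2|}=\frac{2(t!)^2}{(t-a)!\,(t+a)!}\le2,$$

so $\sum_j|\nu_j|\le2t$. Let $\mathbf H_i^\circ$ have the law of $\mathbf H_i$. For $1/q\le\tau\le1$, the density of $\mathcal{CN}(0,\tau^2\mathbf I_K)$ is at most $\tau^{-2K}\le q^{2K}$ times that of $\mathcal{CN}(0,\mathbf I_K)$. This domination passes to the channel matrices. Phase invariance is immediate.

*Model U.* Use the nodes $j=q-d,\dots,q$. They are positive because $w\ge2$, and they satisfy $j/q\ge1-1/w\ge1/\kappa$. The weights obey

$$\sum_j|\nu_j|\le\sum_{a=0}^d\frac{q^d}{a!\,(d-a)!}=\frac{(2q)^d}{d!}\le(2ew)^d.$$

Give $g_i$ a uniform phase and an independent modulus that is uniform on the $d+1$ values $j/q$. Let $\mathbf H_i^\circ$ have the law of $\mathbf H_i$ conditioned on $|g_i|=1$. Then $(j/q)\mathbf H_i^\circ$ has the law of $\mathbf H_i$ conditioned on an event of probability $1/(d+1)$, so $\Lambda=d+1$ suffices. ∎

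## Appendix C: Technical Lemmas

**Proof of Lemma 4.** The proof compares both families with a deterministic matrix median, defined in the manner of Maronna's scatter estimators [19].

Fix $\epsilon>0$ and put $\mathsf L_b^\epsilon=\mathsf L_b+\epsilon\mathsf I$. For positive definite $\mathsf Z$, consider

$$\Psi(\mathsf Z)=\frac1Q\sum_b\mathbb E\ln\det(\mathsf Z+\mathsf L_b^\epsilon)-\frac12\ln\det\mathsf Z.$$

If $z_i$ are the eigenvalues of $\mathsf Z$, then $\Psi(\mathsf Z)\ge\sum_i[\ln(z_i+\epsilon)-\frac12\ln z_i]$. Each summand is bounded below and diverges as $z_i\to0$ or $z_i\to\infty$. So $\Psi$ has a minimizer, at which

$$\frac1Q\sum_b\mathbb E(\mathsf Z+\mathsf L_b^\epsilon)^{-1}=\frac12\mathsf Z^{-1}.$$

Put $\mathsf Y_b=\mathsf Z^{-1/2}\mathsf L_b^\epsilon\mathsf Z^{-1/2}$ and $\mathsf X_b=(\mathsf I+\mathsf Y_b)^{-1}$. Define $\bar{\mathsf Y}_b$ and $\bar{\mathsf X}_b$ in the same way from $\bar{\mathsf L}_b$. Then $\sum_b\mathbb E\mathsf X_b=Q\mathsf I/2$.

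Apply (P3) to $(\mathsf I-\mathsf X_b)_b$ and to $(\bar{\mathsf X}_b)_b$. With probability at least $1-2he^{-Q/16}$, both families have average at least $\mathsf I/4$. Since $\mathsf I-\mathsf X_b\preceq\mathsf Y_b$ and $\bar{\mathsf X}_b\preceq\bar{\mathsf Y}_b^{-1}$, on this event

$$\frac1Q\sum_b\mathsf L_b^\epsilon\succeq\frac14\mathsf Z,\qquad(\bar{\mathsf L}+\epsilon\mathsf I)^{-1}\succeq\frac1Q\sum_b(\bar{\mathsf L}_b+\epsilon\mathsf I)^{-1}\succeq\frac14\mathsf Z^{-1}.$$

Inverting the second relation and using the first gives

$$\bar{\mathsf L}\preceq\frac{16}Q\sum_b\mathsf L_b+15\epsilon\mathsf I.$$

The events defined by this last inequality decrease as $\epsilon\downarrow0$, and the probability bound does not depend on $\epsilon$. Taking the limit proves the lemma. ∎

**Proof of Lemma 5.** We use two inequalities. The first is an elementary relative of the detectability lemma and its converse [20].

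*(a) Products.* Let $\mathsf E_1,\dots,\mathsf E_Q$ be positive semidefinite contractions and $\mathsf W=\mathsf E_Q^{1/2}\cdots\mathsf E_1^{1/2}$. Then

$$Q^{-2}\sum_b(\mathsf I-\mathsf E_b)\preceq\mathsf I-\mathsf W^*\mathsf W\preceq Q^2\sum_b(\mathsf I-\mathsf E_b). \tag{19}$$

To prove this, fix $\phi_0$ and put

$$\phi_b=\mathsf E_b^{1/2}\phi_{b-1},\qquad\alpha_b=\|(\mathsf I-\mathsf E_b)^{1/2}\phi_0\|,\qquad\beta_b=\|(\mathsf I-\mathsf E_b)^{1/2}\phi_{b-1}\|.$$

Telescoping gives $\sum_b\beta_b^2=\|\phi_0\|^2-\|\mathsf W\phi_0\|^2$. Since $(1-\sqrt t)^2\le1-t$ on $[0,1]$, we have

$$\|\phi_b-\phi_{b-1}\|\le\beta_b,\qquad\|\phi_0-\phi_b\|\le\alpha_b+\|\phi_0-\phi_{b-1}\|.$$

Therefore

$$|\alpha_b-\beta_b|\le\|\phi_0-\phi_{b-1}\|\le\min\Big\{\sum_{j<b}\alpha_j,\ \sum_{j<b}\beta_j\Big\}.$$

It follows that $\alpha_b\le\sum_j\beta_j$ and $\beta_b\le\sum_j\alpha_j$. Cauchy–Schwarz now gives (19).

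*(b) Tensor products.* Let $\bar{\mathsf E}_k$ and $\mathsf E'_k$ be positive semidefinite contractions with $\mathsf I-\bar{\mathsf E}_k\preceq\tau(\mathsf I-\mathsf E'_k)$ for all $k$, where $\tau\ge1$. Then

$$\mathsf I-\bigotimes_k\bar{\mathsf E}_k\preceq2\tau\Big(\mathsf I-\bigotimes_k\mathsf E'_k\Big). \tag{20}$$

To prove this, let $\psi(t)=t/(1+t)$. This function is operator monotone, because inversion reverses the order, and $\psi(\tau t)\le\tau\psi(t)$. For $t_k\in[0,1]$ with sum $t$,

$$\psi(t)\le1-\prod_k(1-t_k)\le2\psi(t).$$

Let $\bar{\mathsf S}=\sum_k(\mathsf I-\bar{\mathsf E}_k)$ and $\mathsf S'=\sum_k(\mathsf I-\mathsf E'_k)$, where each term acts on its own tensor factor. The terms within each sum commute, so the scalar bounds apply to each sum. Since $\bar{\mathsf S}\preceq\tau\mathsf S'$,

$$\mathsf I-\bigotimes_k\bar{\mathsf E}_k\preceq2\psi(\bar{\mathsf S})\preceq2\psi(\tau\mathsf S')\preceq2\tau\psi(\mathsf S')\preceq2\tau\Big(\mathsf I-\bigotimes_k\mathsf E'_k\Big).$$

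*(c) Conclusion.* Put $\mathsf W_k=(\mathsf E_k^Q)^{1/2}\cdots(\mathsf E_k^1)^{1/2}$. The hypothesis and the left side of (19) give $\mathsf I-\bar{\mathsf E}_k\preceq16Q(\mathsf I-\mathsf W_k^*\mathsf W_k)$. By (20),

$$\mathsf I-\bigotimes_k\bar{\mathsf E}_k\preceq32Q\Big(\mathsf I-\bigotimes_k\mathsf W_k^*\mathsf W_k\Big).$$

Finally, $\bigotimes_k\mathsf W_k$ is the ordered product of the square roots of the operators $\bigotimes_k\mathsf E_k^b$. The right side of (19) completes the proof. ∎
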